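\documentclass[conference,letterpaper]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\FI}{I_{\mathrm{F}}(X \to Y)}
\newcommand{\Ind}[1]{\mathbf{1}[#1]}
\newcommand{\hb}{h_{\mathrm{b}}}
\newcommand{\defeq}{\triangleq}

\begin{document}

\title{One Trial Suffices to Prove that\\ Rejection Sampling is Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hill, Alajaji, Linder and Flamich showed that rejection sampling, with its index encoded by their \emph{ring toss code}, simulates any channel of bounded density ratio at a rate within $\log e$ bits of the functional information. Their proof treats the accepted proposal through its distribution and the rejected proposals through a generalized Wald equation. Later proofs of the same rate use a different sampler, built on a Poisson process.

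We prove the full theorem, for the same sampler and the same code, by examining only the first trial. After a rejection, the sampler and the code restart on a copy of the original problem. The rate therefore solves one linear equation, whose constant term is the conditional entropy of a single bit. The same equation, with other constant terms, shows that the sampler is correct and that the coding distribution is normalized.
\end{abstract}

\begin{IEEEkeywords}
Relative entropy coding, channel simulation, rejection sampling, ring toss code, first-step analysis.
\end{IEEEkeywords}

\section{Introduction}
In relative entropy coding, or channel simulation, a sender who observes $X \sim P_X$ transmits a message from which a receiver produces $Y \sim P_{Y \mid X}$. Both have access to common randomness $Z$ independent of $X$, and the aim is to keep the message short on average. The best rate lies between $I(X;Y)$ and $I(X;Y) + \log(I(X;Y)+1) + O(1)$, and some channels need the logarithmic term~\cite{harsha,braverman,sfrl}.

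The \emph{functional information} $\FI$ closes this gap. Flamich, Sriramu and Wagner~\cite{redundancy}, extending a bound in~\cite{sfrl}, proved that no code has a smaller rate. Zhao and Li~\cite{zhao} came within a constant of it for additive exchangeable noise channels over finite fields. Hill et al.~\cite[Theorem~1]{hill} did so for every channel with a bounded density ratio: the index $K$ selected by rejection sampling satisfies
\begin{equation}
H(K \mid Z) \leq \FI + \log e, \label{eq:intro}
\end{equation}
and an explicit coding distribution, the \emph{ring toss code}, achieves this bound. They split the code length into the contribution of the accepted proposal and that of the rejected ones. They evaluate the first from the joint law of the accepted sample and its height, and the second by a conditional application of a generalized Wald equation.

Li~\cite{li} and Flamich et al.~\cite{flamich} have since reached the same rate without boundedness, using the Poisson functional representation of~\cite{sfrl} in place of rejection sampling. Li's short argument combines the Mecke equation with Jensen's inequality to get a bound in terms of a second information measure. It then bounds that measure by $\FI$ through a gamma scale mixture and data processing.

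This paper gives a more elementary proof of the theorem of Hill et al. Our contributions are the following.
\begin{itemize}
\item We reduce the theorem to the first trial of the sampler. If $M$ bounds the density ratio, the rate $R$ of the ring toss code satisfies
\begin{equation}
R = H(B \mid Y_1, U_1) + \left(1 - \tfrac{1}{M}\right) R, \label{eq:idea}
\end{equation}
where $B$ records whether the first proposal $(Y_1, U_1)$ is accepted. A standard bound on the binary entropy then gives~\eqref{eq:intro}. No stopping-time theorem, point process or auxiliary information measure is needed.
\item From~\eqref{eq:idea} we read off the exact rate of the code. This also lowers $\log e$ to $(M-1)\log\frac{M}{M-1}$, which is the best constant for each integer $M \geq 2$.
\end{itemize}
The theorem and the code are due to~\cite{hill}. So is the observation that the width function is an acceptance probability, and our last step uses the same scalar inequality as theirs. Conditioning on the first step is a classical device, familiar from the computation of the entropy of a geometric variable; see~\cite{ekroot} for a related entropy identity for stopped i.i.d.\ sequences. What we add is that this device applies to the whole ring toss code length, even though all trials share the input $X$.

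\subsection{Notation}
Logarithms are binary, except for $\ln$, and random variables take values in Polish spaces. We write $\Ind{A}$ for the indicator of $A$, $a \wedge b$ for $\min\{a,b\}$, and
\[
\hb(w) \defeq -w \log w - (1-w)\log(1-w)
\]
for the binary entropy. We use the convention $0 \cdot \infty = 0$.

\section{Preliminaries}
Throughout, $r(y \mid x)$ is a jointly measurable density of $P_{Y \mid X = x}$ with respect to $P_Y$.

\begin{definition}[Width Function~\cite{goc,hill}]
For an output $y$ and a height $\ell \geq 0$, let
\[
w_y(\ell) \defeq P_X(\{x : r(y \mid x) \geq \ell\}).
\]
\end{definition}
By Bayes' rule, $r(y \mid \cdot)$ is a version of $dP_{X \mid Y=y}/dP_X$ for $P_Y$-almost every $y$, so this agrees with the definition in~\cite{hill}.

\begin{definition}[Functional Information~\cite{hill}]
The functional information of $X$ to $Y$ is
\begin{equation}
\FI \defeq \Exp\left[-\int_0^\infty w_Y(\ell) \log w_Y(\ell) \, d\ell\right]. \label{eq:fi}
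\end{equation}
\end{definition}

\subsection{Rejection Sampling}
Suppose that $r \leq M$. The common randomness is an i.i.d.\ sequence $Z = \{(Y_i, U_i)\}_{i \geq 1}$ drawn from $P_Y \times \mathrm{Unif}(0,1)$, independently of $X$. The sender transmits
\begin{equation}
K = K(X,Z) \defeq \min\{i \geq 1 : M U_i \leq r(Y_i \mid X)\}, \label{eq:k}
\end{equation}
where $\min \emptyset = \infty$, and the receiver outputs $Y_K$.

For a realization $z = \{(y_i,u_i)\}_{i \geq 1}$, the ring toss code describes $K$ with the coding distribution
\begin{equation}
Q(k \mid z) \defeq w_{y_k}(M u_k) \prod_{i=1}^{k-1} \bigl(1 - w_{y_i}(M u_i)\bigr). \label{eq:q}
\end{equation}
As in~\cite{hill}, its \emph{rate} is the cross-entropy $\Exp[-\log Q(K \mid Z)]$. Rounding the lengths $-\log Q(k \mid z)$ up to integers gives a prefix-free code for each $z$, at the usual cost of less than one bit.

\section{The Ring Toss Code in One Trial}
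\begin{theorem}[Hill et al.~\cite{hill}] \label{thm:main}
Suppose that $r(y \mid x) \leq M$ for all $x$ and $y$, and define $K$ and $Q$ by~\eqref{eq:k} and~\eqref{eq:q}. For every input $x$, the index $K$ is almost surely finite and $Y_K \sim P_{Y \mid X = x}$. Furthermore, $Q(\cdot \mid Z)$ is almost surely a probability distribution, and
\begin{equation}
\begin{split}
H(K \mid Z) &\leq \Exp[-\log Q(K \mid Z)] \\
&\leq \FI + \log e.
\end{split} \label{eq:main}
\end{equation}
\end{theorem}

\begin{proof}
Put $B = \Ind{K = 1}$ and $W = w_{Y_1}(MU_1)$. Let $Z'$ be $Z$ with its first pair deleted, and let $K' = K(X, Z')$, so that $K = K' + 1$ when $B = 0$. Since $X$, $(Y_1,U_1)$ and $Z'$ are independent,
\begin{align}
\Prob(B = 1 \mid Y_1, U_1) &= W, \label{eq:w} \\
\Prob(B = 1 \mid X, Z') &= \int \frac{r(y \mid X)}{M} \, dP_Y(y) = \frac{1}{M}. \label{eq:restart}
\end{align}
Thus $\Exp[W] = 1/M$, and \emph{$(X,Z')$ is a copy of $(X,Z)$ that is independent of $B$.}

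\emph{The output.} Fix the input $x$ and a Borel set $A$, and let $t$ be the probability that $K < \infty$ and $Y_K \in A$. Splitting on $B$ gives
\[
t = \tfrac{1}{M} P_{Y \mid X = x}(A) + \left(1 - \tfrac{1}{M}\right) t.
\]
Hence $t = P_{Y \mid X = x}(A)$. Taking $A$ to be the whole space shows that $K < \infty$ almost surely.

\emph{The total mass.} For independent coins with biases $w_{y_i}(Mu_i)$, the first head occurs at toss $k$ with probability $Q(k \mid z)$. So $S(z) \defeq \sum_k Q(k \mid z) \leq 1$. Also $S(Z) = W + (1-W)S(Z')$, with $W$ independent of $Z'$, and therefore
\[
\Exp[S(Z)] = \tfrac{1}{M} + \left(1 - \tfrac{1}{M}\right) \Exp[S(Z)].
\]
Hence $S(Z) = 1$ almost surely. The first inequality in~\eqref{eq:main} now holds because entropy is at most cross-entropy.

\emph{The rate.} Let $L = -\log Q(K \mid Z)$, and define $L'$ in the same way from $K'$ and $Z'$. By~\eqref{eq:q},
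\begin{equation}
L = B \log \frac{1}{W} + (1-B) \log \frac{1}{1-W} + (1-B) L'. \label{eq:length}
\end{equation}
By~\eqref{eq:w}, the first two terms together have mean $\Exp[\hb(W)]$. By~\eqref{eq:restart}, $L'$ is a copy of $L$ independent of $B$. All terms are nonnegative, so~\eqref{eq:length} holds with ``$\leq$'' when $L$ and $L'$ are both truncated at $n$. Taking expectations,
\[
\Exp[L \wedge n] \leq \Exp[\hb(W)] + \left(1 - \tfrac{1}{M}\right) \Exp[L \wedge n].
\]
We solve for $\Exp[L \wedge n]$ and let $n \to \infty$ to obtain
\begin{align}
\Exp[L] &\leq M \, \Exp[\hb(W)] \label{eq:onebit} \\
&\leq M \, \Exp[-W \log W] + M \, \Exp[W] \log e \label{eq:scalar} \\
&= \FI + \log e. \label{eq:last}
\end{align}
Here~\eqref{eq:scalar} uses $(1-w)\ln\frac{1}{1-w} \leq w$, a case of $\ln s \leq s - 1$. In~\eqref{eq:last} we used $\Exp[W] = 1/M$ and the definition~\eqref{eq:fi}, noting that $MU_1$ is uniform on $(0,M)$ and that $w_y$ vanishes beyond~$M$.
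\end{proof}

The restart may look surprising, because a rejection does tell the receiver something: it rules out every input that would have accepted $(Y_1,U_1)$. That inference, however, needs both the decision and the proposal. By~\eqref{eq:restart}, the decision alone says nothing about $X$. Once the ring toss code has paid for the first decision, it never consults the first proposal again, so the cost that remains has the same law as the original cost.

\section{The Exact Rate of the Ring Toss Code}
Nothing in this section is needed for Theorem~\ref{thm:main}. We record what else the same equation gives.

\begin{corollary} \label{cor:exact}
Under the assumptions of Theorem~\ref{thm:main},
\begin{equation}
\Exp[-\log Q(K \mid Z)] = \Exp\left[\int_0^\infty \hb(w_Y(\ell)) \, d\ell\right]. \label{eq:exact}
\end{equation}
In particular, the rate does not depend on which bound $M$ the sampler uses. For $M > 1$, the rate, and hence $H(K \mid Z)$, is at most
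\begin{equation}
\FI + (M-1) \log \frac{M}{M-1}. \label{eq:sharp}
\end{equation}
\end{corollary}

\begin{proof}
By~\eqref{eq:onebit}, $R = \Exp[L]$ is finite. Taking expectations in~\eqref{eq:length} gives~\eqref{eq:idea}, so $R = M \, \Exp[\hb(W)]$, which is~\eqref{eq:exact}. The function $g(w) = -(1-w)\log(1-w)$ is concave, so Jensen's inequality gives
\[
R - \FI = M \, \Exp[g(W)] \leq M g(1/M).
\]
The right side is the constant in~\eqref{eq:sharp}.
\end{proof}

Identity~\eqref{eq:exact} is not stated in~\cite{hill}, but it also follows by adding two intermediate formulas in the proof there.

For each integer $M \geq 2$, the constant in~\eqref{eq:sharp} cannot be lowered, even as a bound on $H(K \mid Z)$. To see this, we use a random subset channel, a type of example that also appears in~\cite{li}. Let $X$ be a uniformly random $m$-element subset of $\{1, \ldots, Mm\}$ and let $Y$ be uniform on $X$. Then $r(y \mid x) = M \, \Ind{y \in x}$ and $w_y = 1/M$ on $(0,M]$, so $\FI = \log M$. The index $K$ is the first $i$ with $Y_i \in X$.

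Fix $k$ and let $m \to \infty$. With probability tending to one, $Y_1, \ldots, Y_k$ are distinct, and on that event
\[
\Prob(K = k \mid Z) = \frac{m}{Mm-k+1} \prod_{j=0}^{k-2} \frac{Mm-m-j}{Mm-j}.
\]
This tends to $p_k = \frac{1}{M}(1 - \frac{1}{M})^{k-1}$. By Fatou's lemma,
\begin{align*}
\liminf_{m \to \infty} H(K \mid Z) &\geq -\sum_{k \geq 1} p_k \log p_k \\
&= \log M + (M-1)\log\frac{M}{M-1}.
\end{align*}
Letting $M \to \infty$ shows that $\log e$ is the best absolute constant in~\eqref{eq:intro}.

\section{Discussion}
We have derived every part of the ring toss theorem from the two conditional probabilities~\eqref{eq:w} and~\eqref{eq:restart} of a single bit. Compared with~\cite{hill}, the identity~\eqref{eq:length} replaces the two separate evaluations for accepted and rejected proposals. The proof does not use the joint law of $(Y_K,U_K)$, the law or mean of $K$, Wald's equation, or the almost sure convergence of an infinite product. The consequences drawn in~\cite{hill} for singular channels and for asymptotic redundancy rely on the theorem only through its statement, so they carry over unchanged.

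Compared with~\cite{li}, the proof needs neither the Mecke equation nor a comparison between two information measures, and it covers the explicit code~\eqref{eq:q}. We had access to only part of~\cite{flamich}, which did not include its appendices on rejection sampling, so our step-by-step comparison is limited to~\cite{hill} and~\cite{li}.

The Poisson constructions of~\cite{li,flamich} keep the advantage of allowing unbounded density ratios, which lie outside Theorem~\ref{thm:main}. Our argument needs a first trial that succeeds with the same positive probability for every input. Since the right side of~\eqref{eq:exact} does not involve $M$, it would be interesting to find an equally elementary restart argument for the unbounded case.

\end{document}
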